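\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sch}{\mathfrak{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\EssR}{EssR}
\DeclareMathOperator{\EssC}{EssC}
\DeclareMathOperator{\Fl}{Fl}
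\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the versality of Brill--Noether flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sections of a line bundle on a twice-marked curve $(C,p,q)$ are filtered by order of vanishing at $p$ and at $q$. Pflueger proved that, for general $(C,p,q)$ and $d\geq 2g-1$, the resulting pair of flags on $\Pic^d(C)$ is versal. We give a short proof, valid in every characteristic. A failure of versality specializes to a Laurent polynomial in two variables satisfying $g$ explicit quadratic identities, and a comparison of coefficients rules this polynomial out. The proof needs no reducible curves, no resolution of singularities and no adapted bases. We also recover the coupled Petri theorem and the dimension, smoothness and class statements for Brill--Noether degeneracy loci.
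\end{abstract}

\maketitle

\section{Introduction}

An element $\sum \sigma_i\otimes\tau_i$ of the kernel of a Petri map can be read as a function of two points of the curve, $\sum\sigma_i(z)\tau_i(w)$, that vanishes when $z=w$. On a rational curve with $g$ nodes, clearing denominators turns this function into a Laurent polynomial $F(z,w)$. Each product $\sigma_i\tau_j$ is a differential with opposite residues on the two branches of a node, and this gives one quadratic identity for $F$ at each node. The point of this paper is that \emph{these identities do not mention the line bundle, and they already force $F=0$.} So a smooth curve can be degenerated to an irreducible rational one without ever deciding what happens to the line bundle at the nodes.

We use this to give a simpler proof of the versality theorem of Pflueger \cite{pfl}, which strengthens the Gieseker--Petri theorem.

\subsection{The versality theorem}

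Let $(C,p,q)$ be a smooth twice-marked curve of genus $g$ over an algebraically closed field $k$. Let $d\geq 2g-1$, and put $m=d-2g+1$ and $n=m+g$. The direct image of a Poincar\'e bundle is a vector bundle $\cH$ of rank $n$ on $\Pic^d(C)$, with fiber $H^0(C,L)$ at $[L]$. For $0\leq a,b\leq m$, it has subbundles $\cP^a$ and $\cQ^b$, of coranks $a$ and $b$, with fibers $H^0(C,L(-ap))$ and $H^0(C,L(-bq))$. These form the \emph{degree-$d$ Brill--Noether flags}. They define a morphism
\[
\Phi:\Fr(\cH)\to\Fl\times\Fl,
\]
where $\Fr(\cH)$ is the frame bundle and $\Fl$ is the variety of flags in $k^n$ with coranks $0,\dots,m$. The flags are \emph{versal} if $\Phi$ is smooth, and \emph{versal at $[L]$} if $\Phi$ is smooth along the fiber over $[L]$.

\begin{thm}[{\cite[Theorem 1.1]{pfl}}]\label{thm:versality}
For every $d\geq 2g-1$, a general twice-marked curve of genus $g$ over $k$ has versal degree-$d$ Brill--Noether flags.
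\end{thm}

The statement first appeared as a conjecture of Chan and Pflueger \cite[Conjecture 6.3]{cp}.

\subsection{The coupled Petri map}

For a line bundle $L$ on $C$ and a set $S\subseteq\ZZ^2$, let
\[
T^L_{p,q}(S)=\sum_{(a,b)\in S}H^0(C,L(-ap-bq))\otimes H^0(C,\omega_C\otimes L^\vee(ap+bq)),
\]
the sum being formed among tensors of rational sections of $L$ and $\omega_C\otimes L^\vee$. The \emph{$S$-coupled Petri condition} asks that multiplication $T^L_{p,q}(S)\to H^0(C,\omega_C)$ be injective for all $L$.

\begin{thm}[\cite{pfl}]\label{thm:petri}
For each finite $S$, the $S$-coupled Petri condition holds on a general twice-marked curve. Hence the $\ZZ^2$-coupled Petri condition holds on a very general one.
\end{thm}

The case $S=\{(0,0)\}$ is the Gieseker--Petri theorem, which we do not assume.

\subsection{Brill--Noether degeneracy loci}

A \emph{dot array} is a finite set $\Pi\subset\NN^2$ with at most one element (dot) in each row and each column. Write $|\Pi|=r+1$, and let $a_0<\dots<a_r$ and $b_0<\dots<b_r$ be the occupied rows and columns. For $a,b\in\ZZ$, let $r^\Pi(a,b)$ count the dots $(a',b')$ with $a'\geq a$ and $b'\geq b$. For $d>0$ with $g-d+r\geq0$, put
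\[
W^\Pi_d=\{[L]\in\Pic^d(C):\ h^0(C,L(-ap-bq))\geq r^\Pi(a,b)\text{ for all }(a,b)\in\NN^2\},
\]
each condition carrying its usual determinantal (Fitting) scheme structure. Let $\Ess(\Pi)$ consist of the $(a,b)\in\NN^2$ with
\[
r^\Pi(a-1,b)=r^\Pi(a,b-1)=r^\Pi(a,b)>r^\Pi(a+1,b)=r^\Pi(a,b+1),
\]
and let $\EssR(\Pi)$ and $\EssC(\Pi)$ be its sets of rows and columns. Let $\widetilde W^\Pi_d\subseteq W^\Pi_d$ be the open subscheme where the inequalities indexed by $\EssR(\Pi)\times\EssC(\Pi)$ are equalities. Define
\begin{align*}
\rho_g(d,\Pi)={}&g-(r+1)(g-d+r)-\sum_{i=0}^r(a_i-i)-\sum_{i=0}^r(b_i-i)\\
&-\#\{(a,b),(a',b')\in\Pi:\ a<a',\ b<b'\}.
\end{align*}
Finally, write $\omega_{d-g}(i)=d-g-i$. Let $\pi$ be the permutation of $\ZZ$ whose graph contains $\Pi$, which is decreasing on $\ZZ\setminus\{a_0,\dots,a_r\}$, and which agrees with $\omega_{d-g}$ outside a finite set. It is called $(d,g)$-confined in \cite{pfl}.

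\begin{thm}[\cite{pfl}]\label{thm:loci}
Let $g,d>0$, and let $(C,p,q)$ be general of genus $g$. For every dot array $\Pi$ with $g-d+r\geq0$, the scheme $W^\Pi_d$ is nonempty exactly when $\rho_g(d,\Pi)\geq0$. In that case it has pure dimension $\rho_g(d,\Pi)$, the subscheme $\widetilde W^\Pi_d$ is smooth and dense, and
\[
[W^\Pi_d]\equiv|R(\omega_{d-g}\pi)|\,\frac{\Theta^\ell}{\ell!}.
\]
Here $\ell$ is the length of $\omega_{d-g}\pi$, $R(\cdot)$ is the set of reduced words, and $\equiv$ is numerical equivalence.
\end{thm}

\begin{rem}
Two details differ from the wording of \cite{pfl}. The definition of $\widetilde W^\Pi_d$ is printed there with inequalities but used with equalities. Also, the class formula is stated there in the Chow ring, but it cannot hold modulo rational equivalence: for $g=d=1$, the arrays $\{(1,0)\}$ and $\{(0,1)\}$ give the distinct points $[\cO(p)]$ and $[\cO(q)]$ of a genus one curve, and the formula assigns both the class $\Theta$.
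\end{rem}

\subsection{Related work on Petri maps of marked curves}

Gieseker's proof of the Petri theorem \cite{gie} was simplified by Eisenbud and Harris \cite{eh}, who follow the orders of vanishing of a tensor along a reducible curve. Welters \cite{wel} introduced chains of elliptic curves for this purpose. Jensen and Payne \cite{jp} gave a tropical proof, and Lazarsfeld \cite{laz} gave a proof over $\mathbb{C}$ using K3 surfaces. For two marked points with imposed ramification, smoothness theorems were proved by Chan, Osserman and Pflueger \cite{cop} and by Teixidor i Bigas \cite{tei}, in both cases with limit linear series on elliptic chains. Aggarwal \cite{agg} has recently treated curves on which $p-q$ is torsion, again with elliptic chains.

The closest work is the original proof of Theorem \ref{thm:versality} in \cite{pfl}. It compares valuations of tensors along the components of an elliptic chain, using bases adapted to two components at once. After a base change it resolves the total space, which inserts rational chains. A second adapted basis argument and a cohomological computation then connect the coupled Petri map with versality.

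We keep the overall plan of specializing a hypothetical relation. The order of a tensor at a point is an idea of \cite{eh}, and working on the twice-punctured curve is an idea of \cite{pfl}. Nodal rational curves, and further specializations of them, have a long history in this subject, from Castelnuovo to \cite{gh,gie}. Our condition on roots of unity corresponds to the non-torsion condition for elliptic chains, and our choice of one node corresponds to the choice of one component in \cite{eh,pfl,tei}.

The simplification has two sources. First, the quadratic identity \eqref{eq:quad} lets us keep the special fiber irreducible. A base change then leaves it unchanged, the tensor has a single limit up to scale, and what remains is a calculation with one polynomial. Second, we define the order of a tensor by its power series. This order visibly cannot drop under specialization, and the residue theorem converts it directly into a condition on flags. Adapted bases thus disappear from both halves of the proof. Beyond basic facts about curves and their Picard schemes, Theorems \ref{thm:versality} and \ref{thm:petri} use only that nodal curves can be smoothed and that $\cM_{g,2}$ is irreducible \cite{dm,knu}.

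Our deduction of Theorem \ref{thm:loci} from Theorem \ref{thm:versality} follows the route of \cite{pfl}, with a shorter count of reduced words.

\subsection{Conventions}

The characteristic is arbitrary. A \emph{twice-marked curve} $(C,p,q)$ is an integral projective curve over an algebraically closed field, with at worst nodes, together with two distinct smooth points. We write $C^\circ$ for the smooth locus and $C^\ast=C^\circ\setminus\{p,q\}$. Near a node, the sections of the dualizing sheaf $\omega_C$ are the differentials with at most simple poles and opposite residues on the two branches. The \emph{degree} of a monomial $z^iw^j$ is $i+j$. Intervals are intervals of integers, and $0\in\NN$.

\subsection{Outline of the paper}

Section \ref{sec:degen} defines Petri relations and constructs a smooth curve that has none. Section \ref{sec:flags} shows that Petri relations are the only obstruction to versality. Section \ref{sec:proofs} combines these to prove Theorems \ref{thm:versality} and \ref{thm:petri}. Section \ref{sec:loci} is needed only for Theorem \ref{thm:loci}.

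\section{Degeneration to a nodal rational curve}\label{sec:degen}

Let $(C,p,q)$ be a twice-marked curve over $k$, let $L$ be a line bundle on $C^\circ$, and let $M=\omega_C\otimes L^\vee$. Consider a tensor
\[
\rho=\sum\sigma_i\otimes\tau_i\in H^0(C^\ast,L)\otimes H^0(C^\ast,M).
\]
A local coordinate at $p$ and trivializations of $L$ and $M$ near $p$ give an expansion
\[
\rho(z,w)=\sum\sigma_i(z)\tau_i(w)\in k[[z,w]][1/zw].
\]
It is nonzero if $\rho\neq0$, as one sees by taking the $\sigma_i$ linearly independent. Let $\nu_p(\rho)$ be the least degree of a monomial in this expansion, with $\nu_p(0)=\infty$. Least degrees add under multiplication of series, and $\nu_p(\rho)$ does not depend on the coordinate or the trivializations. Define $\nu_q(\rho)$ in the same way.

\begin{defn}
A \emph{Petri relation} on $(C,p,q)$ is a nonzero tensor $\rho$ as above, for some $L$, that has an expression $\sum\sigma_i\otimes\tau_i$ such that
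\begin{enumerate}
\item[(R1)] $\sum\sigma_i\tau_i=0$;
\item[(R2)] $\nu_p(\rho)\geq0$ and $\nu_q(\rho)\geq0$;
\item[(R3)] for all $i$ and $j$, the product $\sigma_i\tau_j$ extends across the nodes as a section of $\omega_C$.
\end{enumerate}
\end{defn}

Condition (R3) is vacuous on a smooth curve. Note that $L$ is not given at the nodes.

\begin{sit}\label{sit:nodal}
Let $\kappa$ be an algebraically closed field with a nonarchimedean absolute value. Let $c,x_1,\dots,x_g\in\kappa$ satisfy
\[
|c|=1,\qquad 0<|x_1|<\dots<|x_g|,
\]
and suppose that the residue $\bar c$ of $c$ is not a root of unity. Let $X$ be obtained from $\PP^1_\kappa$ by gluing $x_l$ to $cx_l$ for each $l$, and mark $p=0$ and $q=\infty$. Let $R=\kappa[[s]]$. Let $\cC\to\Spec R$ be a flat projective family with special fiber $X$ and smooth generic fiber, with sections $P$ and $Q$ through $p$ and $q$.
\end{sit}

\begin{thm}\label{thm:noRelation}
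In Situation \ref{sit:nodal}, the geometric generic fiber of $(\cC,P,Q)$ has no Petri relation.
\end{thm}

This is the combination of Lemma \ref{lem:specialize} and Proposition \ref{prop:nodal} below.

\subsection{Specialization of tensors}

\begin{lemma}\label{lem:specialize}
If the geometric generic fiber has a Petri relation, then so does $(X,p,q)$.
\end{lemma}

\begin{proof}
The relation $\rho$ and its line bundle $L$ are defined over a finite extension $K$ of $\kappa((s))$. Replace $R$ by its integral closure in $K$, which is a discrete valuation ring with residue field $\kappa$, and let $s$ now denote a uniformizer of this ring. Replace $\cC$ by its base change. The special fiber is still $X$, and the complement $\cC^\circ$ of its nodes is smooth over $R$. Since $\cC$ is Cohen--Macaulay, it is normal.

As $\cC^\circ$ is regular, $L$ extends to a line bundle $\cL$ on $\cC^\circ$. Put $\cC^\ast=\cC^\circ\setminus(P\cup Q)$ and
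\[
A=H^0(\cC^\ast,\cL),\qquad B=H^0(\cC^\ast,\omega_{\cC/R}\otimes\cL^\vee).
\]
These $R$-modules are torsion-free, hence so is $A\otimes_RB$, and $\rho\in(A\otimes_RB)[1/s]$. Expansion in a local equation of $P$ maps $A\otimes_RB$ to $R[[z,w]][1/zw]$. The expansion of $\rho$ has a nonzero coefficient, so $\rho$ is not divisible in $A\otimes_RB$ by all powers of $s$. After scaling, we may therefore assume that $\rho=\sum\sigma_i\otimes\tau_i$ with $\sigma_i\in A$ and $\tau_i\in B$, and that its image $\bar\rho$ in $(A/sA)\otimes_\kappa(B/sB)$ is nonzero.

Restriction to $X^\ast$ is injective on $A/sA$ and $B/sB$, so $\bar\rho$ is a nonzero tensor on $X^\ast$. It inherits (R1). It inherits (R2) because its expansions are those of $\rho$ modulo $s$. Finally, each $\sigma_i\tau_j$ is a section over $\cC^\ast$ of the line bundle $\omega_{\cC/R}$. It extends across the nodes, which have codimension two in the normal scheme $\cC$. Restricting to $X$ gives (R3).
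\end{proof}

\subsection{Laurent polynomials}

The following calculation handles one node.

\begin{lemma}\label{lem:monomial}
Let $c$ be a nonzero element of a field, not a root of unity. Let $G(z,w)$ be a nonzero Laurent polynomial whose terms all have degree $0$ or $1$. If
\[
G(c,w)\,G(z,c)=G(1,w)\,G(z,1),
\]
then $G$ has only one term.
\end{lemma}

\begin{proof}
Write $G=\sum_j(a_j+b_jz)(z/w)^j=\sum_j(a_j+b_{j-1}w)(z/w)^j$. The coefficient of $z^jw^{-i}$ in $G(u,w)G(z,u)$ is
\[
\phi_{i,j}(u)=u^{i-j}(a_i+b_iu)(a_j+b_{j-1}u),
\]
and the hypothesis says that $\phi_{i,j}(c)=\phi_{i,j}(1)$. In particular, no $\phi_{i,j}$ is a polynomial of degree exactly one. Suppose that some $b_j\neq0$, and take the largest such $j$. Then $\phi_{j+1,j+1}=a_{j+1}(a_{j+1}+b_ju)$, so $a_{j+1}=0$. But then $\phi_{j,j+1}=b_j(a_j+b_ju)$ has degree one, a contradiction. So all $b_j$ vanish, and $\phi_{i,j}=a_ia_ju^{i-j}$. For $i\neq j$ we have $c^{i-j}\neq1$, hence $a_ia_j=0$.
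\end{proof}

\begin{prop}\label{prop:nodal}
The curve $(X,p,q)$ of Situation \ref{sit:nodal} has no Petri relation.
\end{prop}

\begin{proof}
Suppose that $\rho=\sum\sigma_i\otimes\tau_i$ is one.

\emph{Step 1: pass to a polynomial.} Let $u$ be the coordinate on $\PP^1$, and put
\[
D(u)=\prod_{l=1}^g(u-x_l)(u-cx_l),\qquad\eta=\frac{du}{uD(u)}.
\]
Choose a rational section $e$ of $L$ such that the $f_i=\sigma_i/e$ are polynomials in $u$ with no common factor, and write $\tau_j=h_j\,\eta/e$. By (R3), every $f_ih_j$ is a Laurent polynomial. Since the $f_i$ generate the unit ideal, so is every $h_j$. Thus
\[
F(z,w)=\sum f_i(z)h_i(w)
\]
is a nonzero Laurent polynomial, and $F(z,z)=0$ by (R1). We have $\rho=F\cdot(e\otimes\eta/e)$, and $\eta$ has order $-1$ at $p$ and order $2g-1$ at $q$. So (R2) says that all terms of $F$ have degree in $[1,2g-1]$. In particular $g\geq1$.

By (R3), the residues of $f_ih_j\eta$ at $x_l$ and $cx_l$ are opposite. That is, $(f_ih_j)(cx_l)=\gamma_l\,(f_ih_j)(x_l)$, where
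\[
\gamma_l=-\frac{c\,D'(cx_l)}{D'(x_l)}=c^g\prod_{j\neq l}\frac{cx_l-x_j}{x_l-cx_j}.
\]
Multiplying by $h_i(w)f_j(z)$ and summing over $i$ and $j$ gives
\begin{equation}\label{eq:quad}
F(cx_l,w)\,F(z,cx_l)=\gamma_l\,F(x_l,w)\,F(z,x_l)\qquad(1\leq l\leq g).
\end{equation}
In the residue field of $\kappa$, the $j$th factor of the product reduces to $\bar c$ if $j<l$ and to $\bar c^{-1}$ if $j>l$. So $\gamma_l$ reduces to $\bar c^{\,g+(l-1)-(g-l)}=\bar c^{\,2l-1}$.

\emph{Step 2: choose a node.} Let $\lambda_i$ be the largest absolute value of the coefficient of a term of degree $i$ in $F$, or $0$ if there is no such term. Let $I_l\subseteq[1,2g-1]$ be the set of $i$ that maximize $\lambda_i|x_l|^i$. If $i\in I_{l-1}$ and $j\in I_l$, then multiplying the two maximality inequalities gives $|x_l/x_{l-1}|^{j-i}\geq1$, so $j\geq i$.

Take the least $l$ with $\max I_l\leq 2l$; it exists because $l=g$ qualifies. If $l>1$, then $\min I_l\geq\max I_{l-1}\geq2l-1$. If $l=1$, then $\min I_l\geq1$. In both cases $I_l\subseteq\{2l-1,2l\}$.

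\emph{Step 3: reduce.} Divide $F(x_lz,x_lw)$ by a coefficient of largest absolute value, and reduce to the residue field. The result is nonzero, and its terms have degrees in $I_l$. Write it as $z^{2l-1}G(z,w)$, so that the terms of $G$ have degree $0$ or $1$. After cancelling $(\bar cz)^{2l-1}$, identity \eqref{eq:quad} becomes
\[
G(\bar c,w)\,G(z,\bar c)=G(1,w)\,G(z,1).
\]
By Lemma \ref{lem:monomial}, $G$ has only one term. This contradicts $G(z,z)=0$.
\end{proof}

\section{Versality and Petri relations}\label{sec:flags}

In this section $(C,p,q)$ is smooth, $L$ has degree $d\geq2g-1$, $m=d-2g+1$, and $M=\omega_C\otimes L^\vee$. Write $H,P^a,Q^b$ for the fibers of $\cH,\cP^a,\cQ^b$ at $[L]$, and put $V=H^0(C,M(mp+mq))$. The line bundles $L(-mp)$ and $L(-mq)$ have degree $2g-1$, so they are nonspecial.

\begin{prop}\label{prop:criterion}
The Brill--Noether flags are versal at $[L]$ if and only if $H\otimes V$ contains no Petri relation.
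\end{prop}

The tangent space to the flag variety at $P^\bullet$ is the quotient of $\End H$ by the endomorphisms that preserve $P^\bullet$. The trace pairing identifies its dual with
\[
\fn_P=\{\psi\in\End H:\ \psi(P^a)\subseteq P^{a+1}\text{ for }0\leq a<m,\ \ \psi(P^m)=0\}.
\]
Define $\fn_Q$ likewise. We first describe $\fn_P\cap\fn_Q$, and then differentiate $\Phi$.

\subsection{Tensors as endomorphisms}

For $\sigma\in H$ and $\tau\in V$, put
\[
\langle\sigma,\tau\rangle=\Res_p(\sigma\tau)=-\Res_q(\sigma\tau).
\]
For $\rho=\sum\sigma_i\otimes\tau_i\in H\otimes V$, define $\psi_\rho\in\End H$ by $\psi_\rho(\sigma)=\sum\langle\sigma,\tau_i\rangle\sigma_i$.

\begin{lemma}\label{lem:endo}
The map $\rho\mapsto\psi_\rho$ is an isomorphism from the space of $\rho\in H\otimes V$ satisfying \textup{(R2)} onto $\fn_P\cap\fn_Q$.
\end{lemma}

\begin{proof}
Fix a coordinate $z$ at $p$, and local generators of $L$ and $M$ whose product is $dz$. Since $L(-mp)$ is nonspecial, for $0\leq a<m$ there is $s_a\in H$ with expansion $z^a+O(z^m)$. Then $\langle s_a,\tau\rangle$ is the coefficient of $z^{-a-1}$ in $\tau$.

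A section $\tau\in V$ orthogonal to $H$ is therefore regular at $p$, and likewise at $q$. It is zero because $\deg M<0$. The pairing vanishes on $P^m+Q^m$, and Riemann--Roch gives
\[
\dim V=\dim(P^m\cap Q^m)+m-g=\dim H/(P^m+Q^m).
\]
So $V$ is dual to $H/(P^m+Q^m)$, and $\rho\mapsto\psi_\rho$ identifies $H\otimes V$ with the endomorphisms that kill $P^m+Q^m$.

Expand $\rho=\sum\rho_{i,j}z^iw^j$ at $p$, where $i\geq0$ and $j\geq-m$. Then $\psi_\rho(s_a)$ has expansion $\sum_i\rho_{i,-a-1}z^i$. The space $P^a$ is spanned by $s_a,\dots,s_{m-1}$ and $P^m$. Hence $\psi_\rho\in\fn_P$ if and only if $\rho_{i,-a-1}=0$ for $0\leq i\leq a<m$, that is, if and only if $\nu_p(\rho)\geq0$. The same argument applies at $q$.
\end{proof}

\subsection{First-order deformation of the flags}

Let $x\in C^\ast$. Fix a coordinate $u$ at $x$, and local generators of $L$ and $M$ whose product is $du$, so that sections have values at $x$. Let $L_x$ be the deformation of $L$ over $k[\eps]$, $\eps^2=0$, that equals $L[\eps]$ away from $x$ and $(1+\eps/u)L[\eps]$ near $x$. Its global sections are the $\sigma+\eps\sigma'$ with $\sigma\in H$, $\sigma'\in H^0(C,L(x))$, and $\sigma'-\sigma/u$ regular at $x$.

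Under Serre duality, the class $v_x\in H^1(C,\cO_C)$ of $L_x$ is, up to sign, evaluation of differentials at $x$. So the $v_x$, for $x\in C^\ast$, span the tangent space to $\Pic^d(C)$.

\begin{lemma}\label{lem:deform}
At any frame of $H$, the vector $v_x$ lifts to a tangent vector of $\Fr(\cH)$ whose image under $d\Phi$ is represented by $(0,A_x)$, where $A_x\in\End H$ satisfies
\[
\tr(\psi_\rho A_x)=-\sum\sigma_i(x)\tau_i(x)\qquad\text{for all }\rho=\sum\sigma_i\otimes\tau_i\in H\otimes V.
\]
\end{lemma}

\begin{proof}
By nonspeciality, there are $\alpha\in H^0(C,L(x-mp))$ and $\beta\in H^0(C,L(x-mq))$, both with polar part $1/u$ at $x$. Note that $\beta-\alpha\in H$. The formulas
\[
\phi_\alpha(\sigma)=\sigma+\eps\,\sigma(x)\,\alpha,\qquad\phi_\beta(\sigma)=\sigma+\eps\,\sigma(x)\,\beta
\]
define $k[\eps]$-linear maps $H[\eps]\to H^0(L_x)$. They are isomorphisms, since they are the identity modulo $\eps$. The first carries each $P^a[\eps]$ onto $H^0(L_x(-ap))$, and the second carries each $Q^b[\eps]$ onto $H^0(L_x(-bq))$. Lift $v_x$ by transporting the frame with $\phi_\alpha$. In this frame the first flag is constant, and the second is moved by $\phi_\alpha^{-1}\phi_\beta=1+\eps A_x$, where
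\[
A_x(\sigma)=\sigma(x)(\beta-\alpha).
\]
Thus $\tr(\psi_\rho A_x)=\sum\sigma_i(x)\langle\beta-\alpha,\tau_i\rangle$. Now $\alpha\tau_i$ is regular at $p$, and $\beta\tau_i$ has poles only at $p$ and $x$. So
\[
\langle\beta-\alpha,\tau_i\rangle=\Res_p(\beta\tau_i)=-\Res_x(\beta\tau_i)=-\tau_i(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The source and target of $\Phi$ are smooth. So $\Phi$ fails to be smooth at a frame of $H$ exactly when some nonzero $(\psi',\psi)\in\fn_P\oplus\fn_Q$ annihilates the image of $d\Phi$. This image is spanned by the classes of the $(0,A_x)$ and of the pairs $(A,A)$, $A\in\End H$, which come from changing the frame.

Annihilating every $(A,A)$ means that $\psi'=-\psi$. By Lemma \ref{lem:endo}, the nonzero covectors of this kind are the $(-\psi_\rho,\psi_\rho)$ with $\rho\in H\otimes V$ nonzero and satisfying (R2). By Lemma \ref{lem:deform}, such a covector annihilates every $(0,A_x)$ exactly when $\rho$ satisfies (R1).
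\end{proof}

\section{Proof of the versality theorem}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:versality}]
In a family of smooth twice-marked curves, the locus in the frame bundle where the relative differential of $\Phi$ is not surjective is closed and $\GL_n$-invariant. It descends to a closed subset of the relative $\Pic^d$, which is proper over the base. So the curves with versal degree-$d$ flags form an open substack of $\cM_{g,2}$ over $k$. By irreducibility, it is dense as soon as it has a point over some extension of $k$.

Let $c$ and $t$ be indeterminates, let $\kappa$ be an algebraic closure of $k(c)((t))$ with the $t$-adic absolute value, and let $x_l=t^{-l}$. The resulting nodal curve $(X,p,q)$ can be smoothed over $\kappa[[s]]$ \cite{dm,knu}, so we are in Situation \ref{sit:nodal}. The geometric generic fiber has no Petri relation, by Theorem \ref{thm:noRelation}. Its flags are versal, by Proposition \ref{prop:criterion}.
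\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
If $T^L_{p,q}(S)\neq0$, then $0\leq\deg L-a-b\leq2g-2$ for some $(a,b)\in S$. So only finitely many degrees of $L$ matter, and we may fix one. Replacing $L$ by $L(Np+Nq)$ and $S$ by $S+(N,N)$ does not change the multiplication map, and it increases $m=\deg L-2g+1$ by $2N$. Taking $N$ large, we may assume that $m\geq0$ and $S\subseteq[0,m]^2$. Then $T^L_{p,q}(S)\subseteq H\otimes V$, and all its elements satisfy (R2). A nonzero element of the kernel would be a Petri relation in $H\otimes V$. On a general curve, Theorem \ref{thm:versality} and Proposition \ref{prop:criterion} exclude this for all $L$ of the given degree. The last assertion follows by exhausting $\ZZ^2$ by finite sets.
\end{proof}

\section{Brill--Noether degeneracy loci}\label{sec:loci}

We now deduce Theorem \ref{thm:loci}. If $a_r>d$, then $W^\Pi_d$ is empty for degree reasons, and
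\[
\rho_g(d,\Pi)\leq g-(g-d+r)-(a_r-r)<0.
\]
The same holds if $b_r>d$. Only finitely many arrays remain, so we may treat them one at a time.

\begin{sit}\label{sit:loci}
Fix $\Pi\subseteq[0,d]^2$ with $g-d+r\geq0$, and an integer $N\gg0$. Then $\pi$ permutes $J=[-N,d-g+N]$; put $n=|J|$. Assume that $(C,p,q)$ has versal flags in degree $d+2N$, and transport them to $\Pic^d(C)$ by twisting. Shift their indices by $N$, so that $\cH$, $\cP^a$ and $\cQ^b$ have fibers
\[
H^0(C,L(Np+Nq)),\qquad H^0(C,L(-ap+Nq)),\qquad H^0(C,L(Np-bq)),
\]
for $-N\leq a,b\leq N+d-2g+1$. Thus $\cH$ has rank $n$, and $\cP^a$ has corank $a+N$. Let $v$ be the permutation of $[1,n]$ given by $v(i)=N+1+\omega_{d-g}\pi(i-N-1)$.
\end{sit}

The map $\cQ^b\to\cH/\cP^a$ computes the cohomology of $L(-ap-bq)$ in families. So $W^\Pi_d$ is cut out by the determinantal conditions $\dim(\cP^a\cap\cQ^b)\geq r^\Pi(a,b)$ for $a,b\in[0,d]$.

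\subsection{The permutation of a dot array}

Let $\Ess(\pi)$ be the set of $(a,b)$ with $\pi(a-1)<b\leq\pi(a)$ and $\pi^{-1}(b-1)<a\leq\pi^{-1}(b)$.

\begin{lemma}\label{lem:perm}
The graph of $\pi$ meets $\NN^2$ in $\Pi$. Moreover, $\ell=g-\rho_g(d,\Pi)$ and $\Ess(\pi)\subseteq\Ess(\Pi)$.
\end{lemma}

\begin{proof}
Call a point of the graph \emph{new} if it is not in $\Pi$. There are $2N-(g-d+r)$ new points in $J^2$. Listed by increasing row, the first $N$ have negative row and the last $N$ have negative column. So every new point has a negative coordinate, and exactly $g-d+r$ of them have two.

The length $\ell$ counts the pairs of points of the graph in which one exceeds the other in both coordinates. The larger point of such a pair is a dot: a new point exceeds no new point, and it exceeds no dot because it has a negative coordinate. A dot $(a_i,b_j)$ exceeds $(g-d+r)+(a_i-i)+(b_j-j)$ new points, namely those with two negative coordinates, those with row in $[0,a_i-1]$, and those with column in $[0,b_j-1]$. Summing over the dots, and adding the pairs within $\Pi$, gives $\ell=g-\rho_g(d,\Pi)$.

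Let $(a,b)\in\Ess(\pi)$. The points of the graph in row $a$ and in column $b$ are each the larger point of a pair, so they are dots and $a,b\geq0$. The quadrant $[a,\infty)\times[b,\infty)$ loses one dot if row $a$ or column $b$ is removed. It gains none if row $a-1$ or column $b-1$ is added. So $(a,b)\in\Ess(\Pi)$.
\end{proof}

We use the following standard results, written in the indexing of Situation \ref{sit:loci}.

\begin{fact}[{\cite[Proposition 3.3, Lemma 3.10, Theorem 8.2]{ful}}]\label{fact:fulton}
Given two complete flags $\cP^\bullet,\cQ^\bullet$ in a rank $n$ bundle on a smooth variety, let $D_\pi$ be the scheme defined by $\dim(\cP^a\cap\cQ^b)\geq\#\{i\geq a:\pi(i)\geq b\}$ for $a,b\in J$.
\begin{enumerate}
\item The conditions indexed by $\Ess(\pi)$ suffice to define the scheme $D_\pi$.
\item For the universal pair of complete flags in $k^n$, $D_\pi$ is integral of codimension $\ell$.
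\item If $D_\pi$ is empty or of pure codimension $\ell$, its class is the double Schubert polynomial $\sch_v(x;y)$. Here $x_1,\dots,x_n$ are the first Chern classes of the successive quotients of $\cP^\bullet$, starting from the largest subbundle, and $y_1,\dots,y_n$ are those of $\cQ^\bullet$, starting from the smallest.
\end{enumerate}
\end{fact}

\subsection{Geometry and class of the loci}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
By Theorem \ref{thm:versality}, we may work in Situation \ref{sit:loci}. Let $Z\to\Pic^d(C)$ be the bundle parameterizing completions of both flags, and put $E=\EssR(\Pi)\times\EssC(\Pi)$. By Lemma \ref{lem:perm}, $\Ess(\pi)\subseteq E\subseteq[0,d]^2$, and on $[0,d]^2$ the rank conditions for $\pi$ and for $\Pi$ agree. By Fact \ref{fact:fulton}(1), the preimage of $W^\Pi_d$ in $Z$ is $D_\pi$, and the conditions indexed by $E$ suffice to define $W^\Pi_d$.

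\emph{Dimension and smoothness.} Let $\Fl'$ and $\Fl''$ parameterize flags in $k^n$ with steps indexed by $\EssR(\Pi)$ and $\EssC(\Pi)$. Let $Y\subseteq\Fl'\times\Fl''$ be defined by the conditions indexed by $E$. Its preimage among pairs of complete flags is the universal $D_\pi$, so $Y$ is integral of codimension $\ell$. The open subset $\widetilde Y$ where these conditions are equalities contains the pair of coordinate flags given by $\pi$. It is a single $\GL_n$-orbit, since pairs of flags are classified by their intersection dimensions. So $\widetilde Y$ is smooth and dense in $Y$.

By versality, $\Fr(\cH)\to\Fl'\times\Fl''$ is smooth, and in particular open. The preimages of $Y$ and $\widetilde Y$ are the restrictions of the frame bundle to $W^\Pi_d$ and $\widetilde W^\Pi_d$. Hence $W^\Pi_d$ is empty or of pure codimension $\ell$, and $\widetilde W^\Pi_d$ is smooth and dense in it. In particular, $W^\Pi_d$ is empty if $\ell>g$.

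\emph{Class and existence.} Let $\ell\leq g$. We compute on $Z$ modulo numerical equivalence; pullback to $Z$ is injective on numerical classes. The successive quotients of the Brill--Noether flags are the restrictions of the Poincar\'e bundle to $p$ and to $q$. Normalize the first to be trivial; the second is then algebraically trivial. So $x_i\equiv0$ for $i\leq n-g$, and $y_i\equiv0$ for $i>g$. The classes $y_1,\dots,y_g$ are the Chern roots of a Picard bundle, whose total Chern class is numerically $\exp(-\Theta)$ (\cite[\S VII.4]{acgh}; in any characteristic, \cite{kl} or \cite[Example 14.4.5]{fulIT}). By Newton's identities, the power sums of the $\xi_i=-y_i$, $1\leq i\leq g$, satisfy
\begin{equation}\label{eq:power}
p_1\equiv\Theta,\qquad p_j\equiv0\quad(j\geq2).
\end{equation}

Since $N\gg0$, the permutation $v$ fixes everything outside $[g+1,n-g]$. So $\sch_v$ does not involve the $x_i$ with $i>n-g$, and $\sch_{v^{-1}}$ is symmetric in its first $g$ variables. Also $\sch_v(0;y)=\sch_{v^{-1}}(-y)$; see \cite{mac} for these properties. By Fact \ref{fact:fulton}(3), $[D_\pi]\equiv f(\xi_1,\dots,\xi_g)$, where $f=\sch_{v^{-1}}(\xi_1,\dots,\xi_g,0,\dots,0)$ is a symmetric form of degree $\ell$.

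Write $f$ as a rational combination of products of power sums. By \eqref{eq:power}, only $p_1^\ell$ contributes to the class. It is also the only such product that contains the monomial $\xi_1\cdots\xi_\ell$, and it does so with coefficient $\ell!$. So the class is $\Theta^\ell/\ell!$ times the coefficient of $\xi_1\cdots\xi_\ell$ in $f$.

By \cite[Theorem 1.1]{bjs}, $\sch_{v^{-1}}$ is the sum of the monomials $\xi_{i_1}\cdots\xi_{i_\ell}$, over all reduced words $(j_1,\dots,j_\ell)$ of $v^{-1}$ and all sequences $1\leq i_1\leq\dots\leq i_\ell$ such that $i_t\leq j_t$ for all $t$ and $i_t<i_{t+1}$ whenever $j_t<j_{t+1}$. In our case every letter $j_t$ exceeds $g\geq\ell$, so $(1,\dots,\ell)$ is allowed for every reduced word. The coefficient is therefore $|R(v^{-1})|=|R(\omega_{d-g}\pi)|$. This proves the class formula. The class is nonzero because $\Theta$ is ample, so $W^\Pi_d$ is nonempty.
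\end{proof}

\end{document}
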